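# Putnam's inequality on Bergman spaces: the sharp constant, without multiplicity, on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen and Reguera proved that $\|H_{\bar\psi}\|^2\le D(\psi)/(2+\alpha)$ on the weighted Bergman spaces of a simply connected planar domain, where $\pi D(\psi)$ is the area of the image of $\psi$ counted with multiplicity. For $\alpha\ge0$ we prove the same bound with the area counted *without* multiplicity. For $\alpha=0$ this was conjectured by Fleeman and Khavinson. Our bound holds on planar domains of any connectivity and on pseudoconvex domains in $\mathbb C^n$, and it has an explicit stability term. For $-1<\alpha<0$ we show that the bound without multiplicity is false, and we improve the Olsen–Reguera bound in a different way. As a consequence we obtain the planar quantitative Saint-Venant and Faber–Krahn inequalities with the sharp exponent and with constants $1/8$ and $1/16$.

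## 1. Introduction

### 1.1. Known results

Write $m$ for Lebesgue measure and $|E|=m(E)$. For an open set $\Omega\subset\mathbb C^n$ and a real $\varphi\in C^2(\Omega)$, let $L^2_\varphi=L^2(\Omega,e^{-\varphi}dm)$. Let $A^2_\varphi$ be its subspace of holomorphic functions and $P$ the orthogonal projection onto it. For bounded $h$ and $f\in A^2_\varphi$ put
$$T_hf=P(hf),\qquad H_hf=(I-P)(hf).$$

For a possibly unbounded holomorphic $\psi$, we define $H_{\bar\psi}f$ as the element of least norm in $(\bar\psi f+\mathcal O(\Omega))\cap L^2_\varphi$, when this set is nonempty. This equals $(I-P)(\bar\psi f)$ whenever $\psi f\in L^2_\varphi$. Clearly
$$H_{\bar\psi}=H_h\quad\text{if $h$ is bounded and $h-\bar\psi$ is holomorphic.}\tag{1}$$

For bounded holomorphic $\psi$ we have $[T_\psi^*,T_\psi]=H_{\bar\psi}^*H_{\bar\psi}$. Putnam's inequality [16] bounds the norm of this operator by $|\sigma(T_\psi)|/\pi$, where $\sigma$ denotes the spectrum. Bell, Ferguson and Lundberg [4] conjectured that on the Bergman space this can be improved by a factor $1/2$.

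Let $A^2_\alpha(\mathbb D)$ be the Bergman space of the unit disc with weight $(1-|z|^2)^\alpha$, and let $A^2_{-1}(\mathbb D)=H^2$. Olsen and Reguera [14] proved that
$$\|H_{\bar\psi}\|^2\le\frac{D(\psi)}{2+\alpha},\qquad D(\psi)=\frac1\pi\int_{\mathbb D}|\psi'|^2\,dm,\qquad \alpha\ge-1.\tag{2}$$
By conformal invariance, (2) transfers to simply connected domains. It gives the factor $1/2$ for univalent symbols on such domains. For a Blaschke product of degree at least three and $\alpha=0$, it is weaker than Putnam's inequality.

Fleeman and Khavinson [11] showed that, for $\alpha=0$ and $\psi=z$, discs are the only extremal simply connected domains. In [11, §5] they conjectured that the correct bound involves the area of the image without multiplicity, and so extends to all bounded symbols. They also asked about finitely connected domains. To my knowledge, (2) and Putnam's inequality have remained the best bounds of this type for general symbols.

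### 1.2. New results

For a nonempty open set $U\subset\mathbb C$ of finite area, define its Fraenkel asymmetry $\mathcal A(U)$ and a reduced area $\Lambda(U)$ by
$$\mathcal A(U)=\min\Big\{\frac{|U\triangle B|}{|U|}: B\text{ a disc},\ |B|=|U|\Big\},\qquad \Lambda(U)=\frac{|U|}{\pi}\Big(1-\frac{\mathcal A(U)^2}{8}\Big).$$

For $X\in\mathbb C^n$ write $\partial_X=\sum X_j\,\partial/\partial z_j$ and $\bar\partial_X=\sum\bar X_j\,\partial/\partial\bar z_j$. Let $L\varphi(X)=\partial_X\bar\partial_X\varphi$ be the Levi form. The Kobayashi–Royden metric is
$$\kappa(z;X)=\inf\{t>0:\ \text{some holomorphic }\gamma:\mathbb D\to\Omega\text{ has }\gamma(0)=z,\ t\gamma'(0)=X\}.$$
For $\alpha\ge0$, call $\varphi$ **$\alpha$-admissible** if $L\varphi\ge\alpha\kappa^2$. There are two main examples.

* Every $C^2$ plurisubharmonic function, in particular $\varphi=0$, is $0$-admissible.
* On any hyperbolic planar domain, $\kappa(z;1)$ is the hyperbolic density and $L\log\kappa(\cdot\,;1)=\kappa^2$. Hence $\varphi=\alpha\log\kappa(\cdot\,;1)$ is $\alpha$-admissible. On $\mathbb D$ this gives $e^{-\varphi}=(1-|z|^2)^\alpha$. On simply connected domains it gives the weights of [14], up to a constant factor.

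Recall that every open subset of $\mathbb C$ is pseudoconvex.

**Theorem 1.** *Let $\Omega\subset\mathbb C^n$ be open and pseudoconvex, let $\alpha\ge0$, and let $\varphi$ be $\alpha$-admissible.*

*(a) For every bounded complex-valued pluriharmonic $h$ and every $f\in A^2_\varphi$,*
$$(2+\alpha)\|H_hf\|^2+\|T_hf\|^2\le\|h\|_\infty^2\|f\|^2 .$$

*(b) Let $\psi$ map $\Omega$ holomorphically into an open set $U\subset\mathbb C$ of finite area. Then $H_{\bar\psi}$ is defined on all of $A^2_\varphi$, and*
$$\|H_{\bar\psi}\|^2\le\frac{\Lambda(U)}{2+\alpha}=\frac{|U|}{(2+\alpha)\pi}\Big(1-\frac{\mathcal A(U)^2}{8}\Big).\tag{3}$$

If $\Omega$ is connected and $\psi$ is nonconstant, we may take $U=\psi(\Omega)$. On the disc, $\Lambda(\psi(\mathbb D))\le D(\psi)$. The inequality is strict unless $\psi$ is univalent and its image is a disc up to a null set. So (3) strengthens (2).

For a bounded holomorphic symbol on the Bergman space of any bounded pseudoconvex domain, $\psi(\Omega)\subset\sigma(T_\psi)$. Thus (3) gives the full conjectured improvement of Putnam's inequality:
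$$\|[T_\psi^*,T_\psi]\|\le\frac{|\sigma(T_\psi)|}{2\pi}.$$

The constant in (3) is attained for every $\alpha\geq 0$ by $\Omega=U=\mathbb D$, $\psi=z$, $f=1$, with the standard weight. In the unweighted case we can say more.

**Theorem 2.** *Let $\Omega\subset\mathbb C$ be a domain and $\varphi=0$.*

*(a) Every proper holomorphic map $\psi:\Omega\to\mathbb D$ gives equality in (3), with $\alpha=0$ and $U=\mathbb D$.*

*(b) If $|\Omega|<\infty$, then $\|H_{\bar z}\|^2=|\Omega|/(2\pi)$ if and only if $\Omega$ is a disc minus a relatively closed polar set.*

Part (a) applies to Ahlfors maps. So the constant $1/2$ is sharp on each individual domain bounded by finitely many disjoint Jordan curves.

The remaining range of (2) behaves differently.

**Theorem 3.** *Let $-1<\alpha<0$ and consider $A^2_\alpha(\mathbb D)$.*

*(a) For every nonconstant holomorphic $\psi$ with $D(\psi)<\infty$,*
$$\|H_{\bar\psi}\|^2\le\frac{\Lambda(\psi(\mathbb D))+(1+\alpha)D(\psi)}{(2+\alpha)^2}\le\frac{D(\psi)}{2+\alpha}.$$

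*(b) There is a Blaschke product $B$ of degree two with $\|H_{\bar B}\|^2>1/(2+\alpha)$.*

Thus (2) is improved for every $\alpha>-1$. The bound without multiplicity is classical for $\alpha=-1$ (see [2, 3]). Hence
$$\|H_{\bar\psi}\|^2\le\frac{|\psi(\mathbb D)|}{(2+\alpha)\pi}\ \text{ holds on $A^2_\alpha(\mathbb D)$ for all }\psi\quad\Longleftrightarrow\quad\alpha\in\{-1\}\cup[0,\infty).$$

Finally, let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue and $j_0$ the first positive zero of the Bessel function $J_0$. Let
$$\rho(\Omega)=\sup\Big\{\frac{4(\int u\,dm)^2}{\int|\nabla u|^2dm}:\ 0\neq u\in C_c^\infty(\Omega;\mathbb R)\Big\}$$
be the torsional rigidity, with Dirichlet conditions on the whole boundary.

**Corollary 4.** *For every nonempty open $\Omega\subset\mathbb C$ of finite area,*
$$\rho(\Omega)\le\frac{|\Omega|^2}{2\pi}\Big(1-\frac{\mathcal A(\Omega)^2}{8}\Big),\qquad \lambda_1(\Omega)\ge\frac{\pi j_0^2}{|\Omega|}\Big(1+\frac{\mathcal A(\Omega)^2}{16}\Big).$$

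Brasco, De Philippis and Velichkov [9] proved such inequalities, with the sharp exponent $2$, in all dimensions and with non-explicit constants. The Faber–Krahn inequality with a computable dimensional constant was recently obtained in [18]. What Corollary 4 adds, in the plane only, is simple numerical constants and a short proof.

### 1.3. Method

Replacing $\bar\psi$ by a bounded harmonic symbol through the Cauchy transform goes back to Ahlfors–Beurling [1] and Alexander [2]. Axler and Shapiro [3] used it to prove Putnam's inequality for subnormal operators. That argument uses only $\|H_hf\|\le\|hf\|$.

Our main observation is that, when $|h|\le1$, there is a complementary estimate
$$(1+\alpha)\|H_hf\|^2\le\|f\|^2-\|hf\|^2,$$
and that the sum of the two estimates is sharp.

## 2. Proof of Theorem 1(a)

We use Hörmander's estimate [12] in the following form. See [10, Théorème 4.1] and [6, Appendix] for weights that need not be strictly plurisubharmonic.

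**(H)** *Let $\Omega$ be pseudoconvex and let $\Phi\in C^2(\Omega)$ be plurisubharmonic. Let $u\in L^2_\Phi$ be smooth and orthogonal to $A^2_\Phi$. Suppose that $Q\ge0$ is continuous and that $|\bar\partial_Xu|^2\le Q\,L\Phi(X)$ on $\Omega$ for all $X$. Then*
$$\int|u|^2e^{-\Phi}dm\le\int Q\,e^{-\Phi}dm.$$

The next lemma follows from (H) by the change of weight of Berndtsson and Charpentier [5]; see also [7].

**Lemma 5.** *Let $\Omega$ be pseudoconvex, $\alpha\ge0$, and $h$ smooth and bounded. Let $\eta$ be smooth and bounded above and below by positive constants, and put $\chi=-\log\eta$. Suppose that for all $X$,*
$$-L\eta(X)\ge|\bar\partial_Xh|^2,\qquad L\varphi(X)\ge\alpha L\chi(X).$$
*Then for all $f\in A^2_\varphi$,*
$$(1+\alpha)\|H_hf\|^2\le\int\eta|f|^2e^{-\varphi}dm .$$

*Proof.* We have
$$L\chi(X)=\frac{-L\eta(X)}{\eta}+|\bar\partial_X\chi|^2\ge\frac{|\bar\partial_Xh|^2}{\eta}+|\bar\partial_X\chi|^2.\tag{4}$$
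So $\Phi=\varphi+2\chi$ satisfies $L\Phi\ge(2+\alpha)L\chi\ge0$. Since $\chi$ is bounded, the weights $\varphi$, $\varphi+\chi$ and $\Phi$ define the same spaces, with equivalent norms. The symbol $\|\cdot\|$ always denotes the norm of $L^2_\varphi$.

Let $g$ be the orthogonal projection of $hf$ onto $A^2_{\varphi+\chi}$ in $L^2_{\varphi+\chi}$. Put $v=hf-g$ and $u=e^\chi v$. Then $u$ is smooth, it is orthogonal to $A^2_\Phi$ in $L^2_\Phi$, and $\int|u|^2e^{-\Phi}dm=\|v\|^2<\infty$. Moreover,
$$\bar\partial_Xu=e^\chi\,(f\,\bar\partial_Xh+v\,\bar\partial_X\chi).$$
By the Cauchy–Schwarz inequality and (4),
$$|\bar\partial_Xu|^2\le e^{2\chi}\big(\eta|f|^2+|v|^2\big)L\chi(X)\le\frac{e^{2\chi}\big(\eta|f|^2+|v|^2\big)}{2+\alpha}\,L\Phi(X).$$
Now (H) gives
$$(2+\alpha)\|v\|^2\le\int\eta|f|^2e^{-\varphi}dm+\|v\|^2 .$$
Finally, $\|H_hf\|\le\|v\|$ because $g\in A^2_\varphi$. ∎

To verify the second hypothesis of Lemma 5 we need a Schwarz lemma for harmonic maps.

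**Lemma 6.** *If $h:\Omega\to\mathbb D$ is pluriharmonic, then $L\big(-\log(1-|h|^2)\big)\le\kappa^2$.*

*Proof.* Compose $h$ with holomorphic discs. By the definition of $\kappa$, it suffices to prove that every harmonic $k:\mathbb D\to\mathbb D$ satisfies
$$-\partial_z\partial_{\bar z}\log(1-|k|^2)\big|_{z=0}\le1.\tag{5}$$
Replacing $k(z)$ by $k(rz)$ and letting $r\uparrow1$, we may assume that $k=a+\bar b$ with $a,b$ holomorphic near $\overline{\mathbb D}$.

Let $d\omega_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}\frac{|d\zeta|}{2\pi}$ be harmonic measure on the unit circle $\mathbb T$. Then
$$
\begin{aligned}
1-|k(z)|^2&=\int_{\mathbb T}\big(1-|k|^2+|k-k(z)|^2\big)\,d\omega_z\\
&=\int_{\mathbb T}\big(1-|k|^2+|a-a(z)|^2+|b-b(z)|^2\big)\,d\omega_z .
\end{aligned}
$$
The cross term drops out because $(a-a(z))(b-b(z))$ is holomorphic and vanishes at $z$. Therefore
$$\frac{1-|k(z)|^2}{1-|z|^2}=\|F(z)\|^2,\qquad F(z)(\zeta)=\frac{\big(\sqrt{1-|k(\zeta)|^2},\ a(\zeta)-a(z),\ b(\zeta)-b(z)\big)}{\zeta-z}.$$
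Here $F$ is a nowhere vanishing holomorphic map from $\mathbb D$ to the Hilbert space $L^2(\mathbb T,|d\zeta|/2\pi;\mathbb C^3)$. Hence
$$\partial_z\partial_{\bar z}\log\|F\|^2=\frac{\|F\|^2\|F'\|^2-|\langle F',F\rangle|^2}{\|F\|^4}\ge0.$$
At $z=0$ this is (5). ∎

*Proof of Theorem 1(a).* First suppose that $\|h\|_\infty<1$, and put $\eta=1-|h|^2$ and $\chi=-\log\eta$. Since $h$ is pluriharmonic,
$$-L\eta(X)=|\partial_Xh|^2+|\bar\partial_Xh|^2.$$
By admissibility and Lemma 6, $L\varphi\ge\alpha\kappa^2\ge\alpha L\chi$. This is where $\alpha\ge0$ is used. Lemma 5 gives
$$(1+\alpha)\|H_hf\|^2\le\|f\|^2-\|hf\|^2=\|f\|^2-\|H_hf\|^2-\|T_hf\|^2 .$$
For general $h$, apply this to $h/M$ and let $M\downarrow\|h\|_\infty$. ∎

## 3. Proof of Theorem 1(b)

For a measurable set $E\subset\mathbb C$ of finite area, put
$$C_E(w)=\frac1\pi\int_E\frac{dm(\zeta)}{w-\zeta}.$$
The integral converges absolutely for every $w$. If $B$ is a disc with centre $c$, then $C_B(w)=\overline{w-c}$ on $\overline B$. The following lemma is a quantitative form of the Ahlfors–Beurling estimate [1].

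**Lemma 7.** *Let $U\subset\mathbb C$ be nonempty, open and of finite area. Then $C_U(w)-\bar w$ is holomorphic on $U$, and $|C_U|^2\le\Lambda(U)$ on $\mathbb C$.*

*Proof.* On a disc $B\subset U$ we have $C_U=C_B+C_{U\setminus B}$, and the last term is holomorphic on $B$. This proves the first claim.

For the second, put
$$J(E)=\frac1\pi\int_E\operatorname{Re}\frac1\zeta\,dm(\zeta),\qquad B_r=\{|\zeta-r|<r\}=\Big\{\operatorname{Re}\frac1\zeta>\frac1{2r}\Big\}.$$
Then $J(B_r)=-C_{B_r}(0)=r$. Since $B_r$ is a superlevel set of the integrand, it maximizes $J$ among sets of the same area. Thus every $E$ of finite area satisfies
$$J(E)\le\sqrt{|E|/\pi}.\tag{6}$$

Fix $w$ and write $|U|=\pi R^2$. For a suitable $\theta$, the set $E=e^{i\theta}(w-U)$ satisfies $J(E)=|C_U(w)|$. Put $t=|E\setminus B_R|/|E|$. Since $E$ is congruent to $U$, we have $\mathcal A(U)/2\le t\le1$. The sets $E\cap B_R$ and $E\cup B_R$ have areas $(1-t)\pi R^2$ and $(1+t)\pi R^2$. By (6),
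$$|C_U(w)|=J(E\cap B_R)+J(E\cup B_R)-J(B_R)\le R(s-1),$$
where $s=\sqrt{1-t}+\sqrt{1+t}\in[\sqrt2,2]$. Squaring twice gives $t^2=s^2(4-s^2)/4$. Hence
$$\frac{t^2}2=s(2-s)\,\frac{s(2+s)}8\le s(2-s)=1-(s-1)^2 .$$
It follows that $|C_U(w)|^2\le R^2(1-t^2/2)\le\Lambda(U)$. ∎

*Proof of Theorem 1(b).* Put $h=C_U\circ\psi$. By Lemma 7, $h-\bar\psi$ is holomorphic, so $h$ is pluriharmonic. Also $\|h\|_\infty^2\le\Lambda(U)$. Now apply (1) and part (a). ∎

**Remark.** Pseudoconvexity cannot be dropped. For $-1<\beta<0$, consider the unweighted Bergman space of $\{|z_1|<1,\ |z_2|^2<(1-|z_1|^2)^\beta\}$. By rotation invariance $P\bar z_1=0$. Hence $\|H_{\bar z_1}1\|^2/\|1\|^2=1/(2+\beta)$, which tends to Putnam's constant $1$ as $\beta\downarrow-1$.

## 4. Proofs of Theorem 2 and Corollary 4

In this section $n=1$, $\varphi=0$ and $\alpha=0$.

*Proof of Theorem 2(a).* A proper holomorphic map onto $\mathbb D$ has a finite degree $d$. Put $f=\psi'$. By a change of variables, $\|f\|^2=\pi d$ and $\|\bar\psi f\|^2=\pi d/2$.

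For $r<1$, the function $u_r=(r^2-|\psi|^2)_+$ is Lipschitz and has compact support in $\Omega$. Integration by parts shows that $\partial_zu_r$ is orthogonal to the Bergman space. As $r\uparrow1$, $\partial_zu_r\to-\bar\psi f$ in $L^2$. Therefore $H_{\bar\psi}f=\bar\psi f$, and $\|H_{\bar\psi}f\|^2=\|f\|^2/2$. ∎

*Proof of Theorem 2(b).* Relatively closed polar sets have area zero and are removable for square-integrable holomorphic functions. So a disc minus such a set gives equality, as the disc does.

Conversely, equality forces $\mathcal A(\Omega)=0$, by (3). After a translation and a dilation, $|\Omega\triangle\mathbb D|=0$. Since $\Omega$ is open, it is a dense subset of $\mathbb D$.

On a bounded domain, the Cauchy operator $\mathcal Cf(w)=\frac1\pi\int_\Omega\frac{f(\zeta)}{w-\zeta}dm(\zeta)$ is compact on $L^2$, and $H_{\bar z}f=(I-P)\mathcal Cf$. So the norm of $H_{\bar z}$ is attained: there is a holomorphic $f$ with $\|f\|=1$ and $\|H_{\bar z}f\|^2=1/2$.

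Let $q$ be the Perron solution of the Dirichlet problem on $\Omega$ with boundary data $|z|^2$. It is harmonic and satisfies $|z|^2\le q\le1$. Apply Lemma 5 with $h=\bar z$ and $\eta=q-|z|^2+\varepsilon$, and let $\varepsilon\downarrow0$. Adding the inequality $\|H_{\bar z}f\|^2\le\|zf\|^2$, we get
$$1=2\|H_{\bar z}f\|^2\le\int_\Omega q|f|^2dm .$$
This forces $q\equiv1$. Hence every point of $\mathbb D\cap\partial\Omega=\mathbb D\setminus\Omega$ is an irregular boundary point. By Kellogg's theorem [17, §4.2], the irregular boundary points form a polar set. ∎

*Proof of Corollary 4.* Put $v=H_{\bar z}1$, so that $\partial_{\bar z}v=1$. For real $u\in C_c^\infty(\Omega)$,
$$\Big|\int u\,dm\Big|=\Big|\int v\,\partial_{\bar z}u\,dm\Big|\le\tfrac12\|v\|\,\|\nabla u\|.$$
This gives the lower bound of [4],
$$\rho(\Omega)\le\|v\|^2\le|\Omega|\,\|H_{\bar z}\|^2.\tag{7}$$
The first inequality of the corollary now follows from (3).

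For the second we use, as in [9], the Kohler-Jobin inequality [13, 8]. It states that $\lambda_1(\Omega)^2\rho(\Omega)\ge\lambda_1(\mathbb D)^2\rho(\mathbb D)=\pi j_0^4/2$ for open planar sets of finite area. Therefore
$$\lambda_1(\Omega)\ge\frac{\pi j_0^2}{|\Omega|}\Big(1-\frac{\mathcal A(\Omega)^2}8\Big)^{-1/2}\ge\frac{\pi j_0^2}{|\Omega|}\Big(1+\frac{\mathcal A(\Omega)^2}{16}\Big).\qquad∎$$

**Remark.** The exponent $2$ of the asymmetry in (3) cannot be lowered, even with a smaller positive constant in place of $1/8$. The ellipse with semi-axes $e^{\pm s}$ has area $\pi$, asymmetry comparable to $s$ as $s\downarrow0$, and $\rho=\pi/(2\cosh2s)$. By (7), it satisfies $\|H_{\bar z}\|^2\ge\frac12-O(s^2)$.

## 5. Proof of Theorem 3

Put $\nu=2+\alpha\in(1,2)$ and $\mu=\nu-1$. Multiplying the measure by a constant does not change operator norms, so we use the probability measure
$$dA_\alpha=\frac\mu\pi(1-|z|^2)^\alpha dm.$$
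Then $\|z^k\|^2=k!/(\nu)_k$, where $(\nu)_k$ is the rising factorial, and the reproducing kernel is $K_w(z)=(1-\bar wz)^{-\nu}$. For bounded holomorphic $\psi$,
$$P(\bar\psi K_w)=\overline{\psi(w)}K_w.\tag{8}$$

### Proof of (a)

The idea is to factor the kernel as $(1-\bar wz)^{-1}(1-\bar wz)^{-\mu}$. The first factor contributes the area without multiplicity, and the second contributes the Dirichlet integral.

Subtracting a constant, we assume that $\psi(0)=0$. Suppose first that $\psi$ is holomorphic near $\overline{\mathbb D}$ and that $\psi(\overline{\mathbb D})\subset U$, where $U$ is open and has finite area.

*The first factor.* Let $M$ be multiplication by $\psi$ on $H^2$, and put $h=C_U\circ\psi$. By Lemma 7, for $g\in H^2$,
$$\langle[M^*,M]g,g\rangle=\operatorname{dist}_{L^2(\mathbb T)}(\bar\psi g,H^2)^2\le\|hg\|_{L^2(\mathbb T)}^2\le\Lambda(U)\|g\|^2.\tag{9}$$
The Szegő kernels $s_w(z)=(1-\bar wz)^{-1}$ satisfy $M^*s_w=\overline{\psi(w)}s_w$.

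*The second factor.* Let $\mathcal D$ be the Dirichlet space of holomorphic functions vanishing at $0$, with squared norm $D(\cdot)$. Its reproducing kernel is $\ell_w(z)=-\log(1-\bar wz)$. Inner products are linear in the first variable.

The symmetric Fock space $\mathcal F$ over $\mathcal D$ is the closed span of linearly independent exponential vectors $e(x)$, $x\in\mathcal D$, with $\langle e(x),e(y)\rangle=\exp\langle x,y\rangle$; see [15, §§19–20]. On their linear span define the annihilation and creation operators
$$b\,e(x)=\langle x,\psi\rangle e(x),\qquad b^\dagger e(x)=\frac d{dt}\Big|_{t=0}e(x+t\psi).$$
Differentiating $\exp\langle x+s\psi,y+t\psi\rangle$ shows that for $Y,Z$ in this span,
$$\langle b^\dagger Y,Z\rangle=\langle Y,bZ\rangle,\qquad \langle b^\dagger Y,b^\dagger Z\rangle=\langle bY,bZ\rangle+D(\psi)\langle Y,Z\rangle.\tag{10}$$

*The tensor product.* Put $E_w=s_w\otimes e(\sqrt\mu\,\ell_w)$. Then $\langle E_w,E_z\rangle=(1-\bar wz)^{-\nu}$. So $VK_w=E_w$ defines an isometry $V:A^2_\alpha(\mathbb D)\to H^2\otimes\mathcal F$. Define
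$$S=\frac{M^*\otimes I+\sqrt\mu\,I\otimes b}{\nu},\qquad S^\dagger=\frac{M\otimes I+\sqrt\mu\,I\otimes b^\dagger}{\nu}.$$
Since $\langle\ell_w,\psi\rangle=\overline{\psi(w)}$ and $1+\mu=\nu$, we have $SE_w=\overline{\psi(w)}E_w$.

Let $f$ be a finite linear combination of kernels $K_w$, and put $F=Vf$. By (8), $SF=VP(\bar\psi f)$. Also
$$\langle V^*S^\dagger F,K_w\rangle=\langle F,SE_w\rangle=\psi(w)f(w),$$
so $V^*S^\dagger F=\psi f$. Consequently
$$\|H_{\bar\psi}f\|^2=\|\psi f\|^2-\|P(\bar\psi f)\|^2\le\|S^\dagger F\|^2-\|SF\|^2.$$
When the two squares on the right are expanded, both have the cross term $2\nu^{-2}\sqrt\mu\,\operatorname{Re}\langle(M\otimes b)F,F\rangle$. These cancel. By (10) and (9),
$$\nu^2\|H_{\bar\psi}f\|^2\le\langle([M^*,M]\otimes I)F,F\rangle+\mu D(\psi)\|F\|^2\le\big(\Lambda(U)+\mu D(\psi)\big)\|f\|^2 .$$
By density, the resulting bound holds for all $f\in A^2_\alpha(\mathbb D)$.

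*General symbols.* Take $U=\psi(\mathbb D)$ and apply the bound to $\psi_r(z)=\psi(rz)$, noting that $D(\psi_r)\le D(\psi)$. If $f$ is a polynomial, then $\bar\psi_rf\to\bar\psi f$ in $L^2(dA_\alpha)$ as $r\uparrow1$. This gives the bound for polynomials $f$. Polynomials are dense, and $H_{\bar\psi}$ is bounded by (1) and Lemma 7, so the bound holds for all $f$.

The second inequality in (a) is equivalent to $\Lambda(\psi(\mathbb D))\le D(\psi)$. ∎

### Proof of (b)

For $0<r<1$ put
$$\varepsilon=1-r^2,\qquad p=\varepsilon^{\nu/2},\qquad \tau(z)=\frac{r-z}{1-rz},\qquad B(z)=z\,\tau(z).$$
Let $k_r=pK_r$ be the normalized kernel at $r$, and put $f=1-k_r$. Then $\|f\|^2=2(1-p)$. Since $B(0)=B(r)=0$, (8) gives $P(\bar Bf)=0$. Thus $\|H_{\bar B}f\|=\|Bf\|$.

The map $g\mapsto k_r\cdot(g\circ\tau)$ is an isometry of $L^2(dA_\alpha)$. It interchanges $1$ and $k_r$, so it sends $f$ to $-f$. Applying it to $\sqrt{1-|z|^2}\,f$ shows that
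$$N:=\int(1-|z|^2)|f|^2dA_\alpha=\int(1-|\tau|^2)|f|^2dA_\alpha .$$
Since $1-|B|^2\le(1-|z|^2)+(1-|\tau|^2)$, it follows that
$$\|H_{\bar B}f\|^2\ge\|f\|^2-2N.\tag{11}$$

To estimate $N$, note that
$$\int(1-|z|^2)|z|^{2j}dA_\alpha=\frac{j!}{(\nu)_j}\,\frac\mu{j+\nu}.$$
Together with $(\nu)_j\,\mu/(j+\mu)=(\mu)_j$, this gives
$$\int(1-|z|^2)|k_r|^2dA_\alpha=\varepsilon^\nu\sum_{j\ge0}\frac{(\nu)_j}{j!}\frac{\mu\,r^{2j}}{j+\nu}\le\varepsilon^\nu\sum_{j\ge0}\frac{(\mu)_j}{j!}r^{2j}=\varepsilon^{\nu-\mu}=\varepsilon .$$
The radial measure $(1-|z|^2)dA_\alpha$ has mass $\mu/\nu$, and $k_r(0)=p$. Expanding $|1-k_r|^2$, we obtain
$$N\le\frac\mu\nu(1-2p)+\varepsilon .$$
Substituting this into (11) and using $\|f\|^2=2(1-p)$ yields
$$\|H_{\bar B}f\|^2\ge\frac{\|f\|^2}\nu+2\Big(\frac\mu\nu\,\varepsilon^{\nu/2}-\varepsilon\Big).$$
Since $1<\nu<2$, the last term is positive when $r$ is close enough to $1$. ∎
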